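\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\sv}[1]{\mathsf{#1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bX}{\mathbb{X}}

\title{Recovering the dielectric constant of a buried target from a single plane wave: global uniqueness, stability and exact linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A 3-d coefficient inverse problem for the equation $c(x)u_{tt}=\Delta u$ is considered in the geometry of subsurface radar. The background is air above a horizontally stratified ground. There is one incident plane wave, and the response is recorded on an arbitrarily small disc in the air. The medium is lossless and non-dispersive, and $c$ is only bounded and measurable. We prove that these data determine the ground and every nonzero target whose contrast does not change sign, among all competing coefficients. The same holds for generic contrasts of variable sign. No smallness or geometric condition is imposed. For a known ground, the problem is reduced without truncation to a linear equation. This gives a logarithmic stability estimate and a quadratic cost functional for which the gradient descent method converges globally.
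\end{abstract}

\textbf{Keywords}: Coefficient inverse problem, single measurement, Laplace transform, stratified medium, global uniqueness, global convergence.

\textbf{AMS classification codes:} 35R30, 35L05, 78A46

\section{Introduction}

A Ground Penetrating Radar sends a pulse towards the soil and records the echo on the same side. To tell an explosive from clutter, one wants to compute the dielectric constant of the target from this echo. Klibanov and Th\`anh \cite{KT} modelled this task as a Coefficient Inverse Problem (CIP) for a wave equation with a single incident plane wave. They expanded a function derived from the Laplace transform of the field in Laguerre functions and kept $N$ terms. For the resulting elliptic system they constructed a strictly convex functional with a Carleman weight.

The theorems of \cite{KT} concern that truncated system. Two questions about the wave equation itself lie behind them. \emph{Does one plane wave determine the coefficient? If so, can the coefficient be computed by a globally convergent method which involves no approximate model?}

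The first question is a long-standing one. The Bukhgeim--Klibanov method \cite{BuK} needs an initial state which does not vanish in the domain of interest, and so it does not apply to an incident wave. Rakesh and Salo \cite{RS} determine a potential from two opposite plane waves. For the coefficient of the principal part and one plane wave, there is a local result near a constant \cite{MPS} and a rigidity result which distinguishes a medium from the constant one \cite{ORS}. The recent theorems of \cite{KLN} for one point source assume regular geodesics and replace time derivatives with finite differences. The support of a potential which has one sign near its boundary is found from two waves in \cite{HZZZ}. In a two-layered background, a general inhomogeneity is determined by a surface of sources \cite{YLZ}, and one wave gives information on the location of an obstacle \cite{IK}. We are not aware of a global uniqueness theorem for a general lossless 3-d coefficient probed by one plane wave.

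In this paper both questions are answered affirmatively for a large class of targets, once the ground is included in the model. This class contains every dielectric placed above the ground. It also contains every buried target which is optically denser than the soil, and every one which is less dense. The main results are Theorems \ref{th:uniq}, \ref{th:stab} and \ref{th:conv}.

The \emph{main novelty} is the use of the air--ground interface. Let $s$ be the parameter of the Laplace transform. The 3-d Green's function of a homogeneous medium is holomorphic at $s=0$, whereas that of air over ground contains a term with $\log s$. This term describes a field which the background returns to the target, and this field can be computed from the data. The coefficient of each power of $\log s$ in the data is therefore the response to a new, virtual, incident wave. We show that suitable combinations of the virtual waves tend, as $s\to0$, to harmonic polynomials of every degree, and that one polynomial of each degree is enough to recover the coefficient.

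Linearization by passing to $s=0$ is due to Lavrent'ev \cite{Lav}, who used many sources. Kokurin \cite{Kok} proved that products of harmonic functions remain complete when one factor is the potential of a source on a line. Our Lemma \ref{le:compl} is an algebraic statement of the same kind. The virtual waves form a Krylov sequence, as in the realization theory of linear systems.

The limits of the results are as follows. The homogeneous background of \cite{KT} is not covered, since there the logarithmic term vanishes. An exceptional set of sign-changing contrasts is not covered either. The stability estimate is logarithmic, and no numerical tests are reported.

In section \ref{sec:2} we state the CIP and the theorems on uniqueness and stability. Section \ref{sec:3} describes the Green's function, and section \ref{sec:4} derives the linear equation. This equation is analyzed in section \ref{sec:5}. Section \ref{sec:6} is devoted to the cost functional and the gradient descent method.

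\section{The 3-d coefficient inverse problem}\label{sec:2}

Below $x=(y,z)$, where $y\in\mathbb{R}^2$ and the $z$-axis points downwards. Let $\Omega\subset\mathbb{R}^3$ be a ball. It may lie in the ground, in the air, or across the surface. Let $R>1$ be arbitrary. We consider measurable coefficients $c(x)=c_0(z)+m(x)$ such that
\begin{align}
&c_0(z)=1\ \text{ for } z<0,\qquad c_0(z)=b\ \text{ for } z>H,\qquad b\neq1,\ H\geq0,\label{2.1}\\
&m=0\ \text{ outside }\Omega,\qquad R^{-1}\leq c_0,\,c\leq R.\label{2.2}
\end{align}
We call $m$ the contrast of the target. Let $z_0<z_1<0$ be such that $\overline\Omega\subset\{z>z_1\}$, and let $\Gamma$ be an open disc in the plane $\{z=z_1\}$. Let $f\not\equiv0$ be a known bounded continuous waveform which vanishes for $t<0$. The forward problem is
\begin{equation}\label{2.3}
c(x)u_{tt}=\Delta u+\delta(z-z_0)f(t),\qquad u=0\ \text{ for } t<0.
\end{equation}

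\textbf{CIP.} \emph{Determine $c$, given the function $p_1=u|_{\Gamma\times(0,\infty)}$.}

For $s>0$ the Laplace transform of $u$ equals $(\mathcal{L}f)(s)\,w(x,s)$, where $w$ is the bounded solution of
\begin{equation}\label{2.4}
\Delta w-s^2c(x)w=-\delta(z-z_0).
\end{equation}
The zeros of $\mathcal{L}f$ are isolated, so the data give $w|_\Gamma$ for all $s>0$. Only this information is used below.

Let $\mathcal{H}_l$ be the space of harmonic polynomials of degree at most $l$. Let $\mathcal{W}_l$ be the space of harmonic polynomials whose degree in $y$ is at most $l$. Both spaces have finite dimension.

\begin{definition}\label{def}
A contrast $m$ is \emph{regular} if, for every even $l\geq0$, the bilinear form $\int m\,h\,h'\,dx$ is non-degenerate on $\mathcal{H}_l$ and on $\mathcal{W}_{l+1}$.
\end{definition}

\begin{remark}\rm
Every $m\not\equiv0$ such that $m\geq0$ or $m\leq0$ is regular, because the form is then definite. We call such contrasts \emph{one-signed}. In general, regularity means that countably many determinants do not vanish. Hence, for any $m$, the contrast $m+t\chi_\Omega$ is regular for all but countably many $t$. Likewise, for any sets $D_1,\dots,D_n\subset\Omega$ of positive measure, $\sum t_i\chi_{D_i}$ is regular for almost every $(t_1,\dots,t_n)$.
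\end{remark}

\begin{theorem}[Uniqueness]\label{th:uniq}
Let $c=c_0+m$ and $\tilde c=\tilde c_0+\tilde m$ satisfy conditions of the form (\ref{2.1}), (\ref{2.2}) and generate the same data $p_1$. Then $c_0=\tilde c_0$. If $m$ is regular, in particular if it is one-signed, then $c=\tilde c$ almost everywhere.
\end{theorem}

We stress that neither a sign condition nor regularity is required of $\tilde m$.

For quantitative statements we use, as in \cite{KT}, both the Dirichlet and the Neumann data. Denote
\[
\cC w=(w,w_z)|_\Gamma\in\mathbb{Y}:=H^1(\Gamma)\times L_2(\Gamma).
\]
In section \ref{sec:4} we define a number $s_*=s_*(c_0,\Omega,R)>0$. Fix a compact interval $I\subset(0,s_*)$ of positive length on which $\mathcal{L}f\neq0$. Below $C,C_0>1$ and $\gamma,\vartheta\in(0,1)$ denote constants depending only on $c_0,\Omega,\Gamma,z_0,R,I$. The values of $C$ and $\gamma$ may change from line to line.

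\begin{theorem}[Stability]\label{th:stab}
Let $c=c_0+m$ and $\tilde c=c_0+\tilde m$ satisfy (\ref{2.1}), (\ref{2.2}). Let $m$ be one-signed with $\|m\|_{L_1}\geq1/R$. If $\|\cC(w-\tilde w)\|_{\mathbb{Y}}\leq\delta<1/2$ for all $s\in I$, then
\[
\|c-\tilde c\|_{H^{-1}(\Omega)}\leq C\,|\log\delta|^{-\gamma}.
\]
\end{theorem}

\section{The Green's function at small pseudofrequencies}\label{sec:3}

Let $G(s)=(-\Delta+s^2c_0)^{-1}$ for $s>0$. Functions on $\Omega$ are extended by zero, and $\langle J,\phi\rangle=\int_\Omega J\phi\,dx$. Fix a ball $\Omega'$ such that $\overline\Omega\subset\Omega'$ and $\overline{\Omega'}\subset\{z>z_1\}$.

The Fourier transform in $y$ leads to the equation
\begin{equation}\label{3.1}
\theta''=(\eta^2+s^2c_0(z))\,\theta .
\end{equation}
Let $\theta_a(z;\eta^2,s^2)$, $a=0,1$, be its solutions with the Cauchy data $(1,0)$ and $(0,1)$ at $z=0$. They are entire in $(\eta^2,s^2)$. For $\eta\geq0$, $s>0$ the solutions which decay as $z\to-\infty$ and as $z\to+\infty$ are $\psi_-=\theta_0+q_-\theta_1$ and $\psi_+=\theta_0-q_+\theta_1$, where
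\[
q_-=\sqrt{\eta^2+s^2},\qquad
q_+=\frac{\theta_0'(H)+\sqrt{\eta^2+bs^2}\,\theta_0(H)}{\theta_1'(H)+\sqrt{\eta^2+bs^2}\,\theta_1(H)} .
\]
Let $z_<$ and $z_>$ be the smaller and the larger of $z,z'$. The Green's function of (\ref{3.1}) is
\begin{equation}\label{3.2}
\begin{split}
k(z,z')=\frac{\psi_-(z_<)\psi_+(z_>)}{q_-+q_+}
={}&\sum_{a,a'}\mu_{aa'}\theta_a(z)\theta_{a'}(z')\\
&+\tfrac12\big[\theta_1(z_<)\theta_0(z_>)-\theta_0(z_<)\theta_1(z_>)\big],
\end{split}
\end{equation}
where
\[
\mu_{00}=\frac1{q_-+q_+},\qquad \mu_{01}=\mu_{10}=\frac{q_--q_+}{2(q_-+q_+)},\qquad \mu_{11}=-\frac{q_-q_+}{q_-+q_+}.
\]
Put $s=t\eta$. Then $\theta_0'(H)$ is divisible by $\eta^2$, so that
\[
q_-=\eta\sqrt{1+t^2},\qquad q_+=\eta\big(\sqrt{1+bt^2}+O(\eta)\big).
\]
Hence there exist $\eta_0,\kappa>0$ such that the functions
\begin{equation}\label{3.3}
\eta\mu_{00},\qquad\mu_{01},\qquad\mu_{11}/\eta
\end{equation}
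are holomorphic in $(\eta,t)$ near the bidisc $|\eta|\leq\eta_0$, $|t|\leq\kappa$. They are even in $t$.

\begin{lemma}\label{le:G}
There are operators $G_1(s),T(s):L_2(\Omega)\to C(\overline\Omega)$, holomorphic near $s=0$, such that $\|T(s)\|\leq C|s|^2$ and, for small $s>0$,
\begin{equation}\label{3.4}
G(s)=G_1(s)-(\log s)\,T(s)\quad\text{in }\Omega .
\end{equation}
With the Bessel function $J_0$, the kernel of $T$ is
\begin{equation}\label{3.5}
T(x,x';s)=\frac1{4\pi^2i}\oint_{|\eta|=|s|/\kappa}J_0(\eta|y-y'|)\sum_{a,a'}\mu_{aa'}\theta_a(z)\theta_{a'}(z')\,\eta\,d\eta .
\end{equation}
\end{lemma}

\textbf{Proof}. The kernel of $G$ is $\frac1{2\pi}\int_0^\infty J_0(\eta|y-y'|)\,k\,\eta\,d\eta$. We split the range of $\eta$ into three parts.

The part $\eta>\eta_0$ is the operator $(-\Delta+s^2c_0)^{-1}\Pi$, where $\Pi$ is the projection onto horizontal frequencies larger than $\eta_0$. This projection commutes with $c_0$, and $(-\Delta)^{-1}\Pi$ is bounded from $L_2(\mathbb{R}^3)$ to $H^2(\mathbb{R}^3)$. By the Neumann series, this part is holomorphic near $s=0$.

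In the part $\eta<s/\kappa$ substitute $\eta=s\rho$. We have $q_-/s=\sqrt{\rho^2+1}$ and $q_+/s=\sqrt{\rho^2+b}+O(s)$. So $sk$ is holomorphic near $s=0$, uniformly in $\rho\in[0,1/\kappa]$. Thus this part is holomorphic too.

The remaining part is $\int_{s/\kappa}^{\eta_0}F(\eta,s/\eta)\,d\eta$, where $F(\eta,t)=\eta J_0k/2\pi$. By (\ref{3.3}), $F=\sum F_{jn}\eta^jt^n$ with $\sum\|F_{jn}\|\eta_0^j\kappa^n<\infty$ in the norm of $C(\overline\Omega\times\overline\Omega)$. Next,
\[
\int_{s/\kappa}^{\eta_0}\eta^{j-n}s^n\,d\eta=
\begin{cases}
\dfrac{s^n\eta_0^{j-n+1}-\kappa^{n-j-1}s^{j+1}}{j-n+1},& n\neq j+1,\\[6pt]
s^{j+1}\big(\log(\eta_0\kappa)-\log s\big),& n=j+1.
\end{cases}
\]
The resulting series converge for $|s|<\eta_0\kappa$. This proves (\ref{3.4}) with
\[
T=\sum_jF_{j,j+1}s^{j+1}=\frac1{2\pi i}\oint F(\eta,s/\eta)\,d\eta .
\]
The last term of (\ref{3.2}) is entire in $\eta$ and does not contribute to this integral, which gives (\ref{3.5}). Finally, $F_{0,1}=0$ since $F$ is even in $t$. $\hfill\square$

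We now write $T$ as a matrix. For $\nu=(\alpha,a)$, with $\alpha\in\mathbb{N}_0^2$ and $a\in\{0,1\}$, put $|\nu|=|\alpha|$. Define functions $\phi_\nu$ by
\[
e^{\xi\cdot y}\,\theta_a(z;-\xi\cdot\xi,s^2)=\sum_\alpha\xi^\alpha\phi_{(\alpha,a)}(x;s),\qquad\xi\in\mathbb{C}^2 .
\]
They solve $\Delta\phi=s^2c_0\phi$ and are entire in $s$. By Cauchy's estimates, $|\phi_\nu|\leq C$ for $x\in\Omega'$, $|s|\leq1$ and all $\nu$. The function $\phi_\nu(\cdot;0)$ is the homogeneous harmonic polynomial of degree $|\alpha|+a$ whose Cauchy data on $\{z=0\}$ are $(y^\alpha/\alpha!,0)$ or $(0,y^\alpha/\alpha!)$. These polynomials form a basis of all harmonic polynomials. Those with $|\nu|\leq l$ span $\mathcal{W}_l$. Those with $|\nu|<l$, together with those with $|\nu|=l$ and $a=0$, span $\mathcal{H}_l$.

Let $\varrho(\lambda)=\sqrt{(\lambda-1)(b-\lambda)}$ on the interval between $1$ and $b$. Let $\varpi$ be the rotation invariant positive measure on $\mathbb{R}^2$ for which $\lambda=|\xi|^2$ has the density $\varrho$. Its support is an annulus, because $b\neq1$.

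\begin{lemma}\label{le:t}
For every $N$, as $s\to0$,
\begin{equation}\label{3.6}
T(x,x';s)=s^2\sum_{|\nu|,|\nu'|\leq N}s^{|\nu|+|\nu'|}\,\sv t_{\nu\nu'}(s)\,\phi_\nu(x;s)\phi_{\nu'}(x';s)+O(s^{N+1})
\end{equation}
uniformly on $\overline\Omega\times\overline\Omega$. The matrix $\sv t$ is symmetric. Its entries are holomorphic and bounded by $C^{1+|\nu|+|\nu'|}$ in a fixed disc about $s=0$. If the indices with $a=0$ are listed first, then
\begin{equation}\label{3.7}
\sv t(0)=\begin{pmatrix}Z&Y\\Y&0\end{pmatrix},\qquad
Y_{\alpha\alpha'}=\frac{(-1)^{|\alpha'|}}{2\pi^2(1-b)}\int\xi^{\alpha+\alpha'}d\varpi(\xi),
\end{equation}
with some matrix $Z$.
\end{lemma}

\textbf{Proof}. The function $J_0(\eta|y-y'|)$ is the mean of $e^{i\eta\omega\cdot y}e^{-i\eta\omega\cdot y'}$ over unit vectors $\omega\in\mathbb{R}^2$. Insert the Taylor expansions in $\xi=\pm i\eta\omega$ into (\ref{3.5}). On the contour we have $|\eta|=|s|/\kappa$ and $|\eta\mu_{aa'}|\leq C$, which gives the remainder in (\ref{3.6}). The coefficient of $\phi_\nu\phi_{\nu'}$ is zero unless $|\alpha|+|\alpha'|=2n$ is even. In that case it equals
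\begin{equation}\label{3.8}
(-1)^{n+|\alpha'|}\,\operatorname{mean}(\omega^{\alpha+\alpha'})\,\frac1{4\pi^2i}\oint\eta^{2n+1}\mu_{aa'}\,d\eta .
\end{equation}
For a power series $B(\eta,t)=\sum B_{jn}\eta^jt^n$ and an integer $p\geq1$,
\[
\frac1{2\pi i}\oint\eta^{p-1}B(\eta,s/\eta)\,d\eta=\sum_{j\geq0}B_{j,j+p}\,s^{j+p}.
\]
Apply this to the functions (\ref{3.3}) with $p=2n+1$, $2n+2$, $2n+3$ respectively. By evenness in $t$, the term $j=0$ vanishes in the first case. Thus (\ref{3.8}) is divisible by $s^{2n+2}$, and by $s^{2n+3}$ if $a=a'=1$. The bound for $\sv t$ follows from (\ref{3.8}) and the maximum principle. At $\eta=0$,
\[
\mu_{01}=\frac{2+(1+b)t^2-2\sqrt{(1+t^2)(1+bt^2)}}{2(1-b)t^2}
=\frac1{\pi(1-b)}\int\frac{t^2\varrho(\lambda)}{1+\lambda t^2}\,d\lambda ,
\]
by the formula for the Stieltjes transform of the semicircle. So the coefficient of $t^{2n+2}$ is $\frac{(-1)^n}{\pi(1-b)}\int\lambda^n\varrho\,d\lambda$. This and (\ref{3.8}) imply (\ref{3.7}). $\hfill\square$

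The next lemma connects the data on $\Gamma$ with integrals over $\Omega$.

\begin{lemma}\label{le:cauchy}
Let $s\in I$, $J\in L_2(\Omega)$, and let $\Delta\phi=s^2c_0\phi$ in $\Omega'$. Then
\[
|\langle J,\phi\rangle|\leq C\,\|\cC GJ\|_{\mathbb{Y}}^{\vartheta}\,\|J\|_{L_2}^{1-\vartheta}\,\|\phi\|_{L_2(\Omega')} .
\]
Consequently, $\|TJ\|_{C(\overline\Omega)}\leq C\|\cC GJ\|_{\mathbb{Y}}^{\vartheta}\|J\|_{L_2}^{1-\vartheta}$.
\end{lemma}

\textbf{Proof}. Let $V=GJ$, so that $\|V\|_{H^2}\leq C\|J\|_{L_2}$. Let $\chi\in C_0^\infty(\Omega')$ be equal to $1$ near $\overline\Omega$. Then
\[
\langle J,\phi\rangle=-\int V\,(2\nabla\chi\cdot\nabla\phi+\phi\Delta\chi)\,dx .
\]
Let $\mathcal{D}$ be a large half-ball in $\{z>z_1\}$, with $\Gamma$ in its flat face and with $\overline\Omega$ removed. The function $V$ solves $\Delta V=s^2c_0V$ in the connected domain $\mathcal{D}$. The interior stability theorem for the elliptic Cauchy problem \cite{ARRV} states that $\|V\|_{L_2(K)}\leq C\|\cC V\|_{\mathbb{Y}}^\vartheta\|V\|_{H^2}^{1-\vartheta}$ for a compact set $K\subset\mathcal{D}$. Take $K=\operatorname{supp}\nabla\chi$ and estimate $\nabla\phi$ by Caccioppoli's inequality. The second claim follows since, by (\ref{3.5}), $T(x,\cdot\,;s)$ is a solution of the background equation which is uniformly bounded in $\Omega'$. $\hfill\square$

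\section{The linear equation}\label{sec:4}

For $m=0$ and $z>z_0$ the solution of (\ref{2.4}) is
\begin{equation}\label{4.1}
w_0=\frac{e^{sz_0}}{s+q}\,U_0,\qquad U_0=\phi_{(0,0)}-q\,\phi_{(0,1)},\qquad q=q(s):=q_+|_{\eta=0}.
\end{equation}
The function $q$ is holomorphic near $s=0$, and $q(0)=0$. In general put $U=(s+q)e^{-sz_0}w$ and $J=mU$. Then $U=U_0-s^2GJ$ for $z>z_0$. For a known ground, the Cauchy data of $w$ therefore give the function
\[
\Phi(s):=\cC G(s)J(s)=-s^{-2}\,\cC(U-U_0).
\]
By (\ref{3.4}), the equation for $U$ in $\Omega$ reads
\begin{equation}\label{4.2}
(1+s^2G_1m)U=v,\qquad v:=U_0+s^2(\log s)\,TJ .
\end{equation}
Introduce the operator
\[
\cM(s)=m(1+s^2G_1m)^{-1}=m-s^2mG_1(1+s^2mG_1)^{-1}m .
\]
Then $J=\cM v$, and we arrive at the equation
\begin{equation}\label{4.3}
\cC G(s)\,\cM(s)\,v(s)=\Phi(s),\qquad s\in I .
\end{equation}
By Lemma \ref{le:cauchy}, $\Phi$ determines $TJ$, and hence $v$. \emph{Thus (\ref{4.3}) is a linear equation for $\cM$, and $\cM(0)$ is the multiplication by $m$.} The only other property of $\cM$ which we use is its holomorphy at $s=0$.

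Choose $r=r(c_0,\Omega,R)\in(0,1/2)$ such that $G_1$, $T$, $q$ and $\cM$ are holomorphic and uniformly bounded for $|s|\leq2r$. Let $\bX$ be the Hilbert space of series
\[
\cE(s)=e+\sum_{n\geq1}s^nK_n,\qquad\|\cE\|_{\bX}^2=\|e\|_{L_2(\Omega)}^2+\sum_{n\geq1}r^{2n}\|K_n\|_{HS}^2 .
\]
Here $e$ acts by multiplication, and $K_n$ are Hilbert--Schmidt operators on $L_2(\Omega)$. For $|s|\leq r/2$, the operator $\cE(s):C(\overline\Omega)\to L_2(\Omega)$ is holomorphic and its norm is at most $C\|\cE\|_{\bX}$. Every bounded operator from $L_2(\Omega)$ to $C(\overline\Omega)$ is Hilbert--Schmidt on $L_2(\Omega)$. Hence $\|\cM\|_{\bX}\leq C$. Define
\[
\cA:\bX\to L_2(I;\mathbb{Y}),\qquad\cA\cE=\cC G\,\cE v .
\]

Finally, choose $s_*<r/2$ so small that $\|\zeta s^2T(s)\cM(s)\|\leq1/2$ on $C(\overline\Omega)$ whenever $s=e^{-\zeta}$ and $\zeta$ lies in the sector
\[
\Sigma=\{\zeta:|\arg(\zeta+\log s_*)|<\pi/4\}.
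\]
For $0<s<s_*$, (\ref{4.2}) and $J=\cM v$ give
\begin{equation}\label{4.4}
v=\sum_{j\geq0}(s^2\log s)^j\,(T\cM)^jU_0 .
\end{equation}
The functions $(T\cM)^jU_0$ are the virtual incident waves.

\begin{theorem}\label{th:lin}
Let $m$ be regular, $\cE\in\bX$, $e=\cE(0)$, $\|\cE\|_{\bX}\leq1$ and $\|\cA\cE\|\leq\varepsilon<1/2$.

1. If $\varepsilon=0$, then $e=0$.

2. If $m$ is one-signed and $\|m\|_{L_1}\geq1/R$, then $\|e\|_{H^{-1}(\Omega)}\leq C|\log\varepsilon|^{-\gamma}$.
\end{theorem}

\section{Uniqueness and stability}\label{sec:5}

In this section we prove Theorem \ref{th:lin} and deduce Theorems \ref{th:uniq} and \ref{th:stab}.

A number which depends on $N$ is called \emph{moderate} if it is bounded by $\exp(CN^C)$. A matrix or a polynomial is moderate if the sum of the absolute values of its coefficients is. Sums and products of at most $CN^C$ uniformly moderate terms are moderate. So are determinants and adjugates of moderate matrices of size at most $CN^C$. These bounds are needed only for part 2 of Theorem \ref{th:lin}.

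\subsection{Separation of the virtual waves}

Denote $F_{j\nu}(s)=s^{2j}\langle\cE(T\cM)^jU_0,\phi_\nu\rangle$. These functions are holomorphic and satisfy $|F_{j\nu}(s)|\leq C(C|s|^4)^j$ for $|s|\leq r/2$.

\begin{lemma}\label{le:sep}
Let $\cE$ be as in Theorem \ref{th:lin}, $N\geq1$ and $\tau\geq C_0N$. Then, for all $\nu$ and $j$, the Taylor coefficients of $F_{j\nu}$ of order at most $N$ are bounded by
\begin{equation}\label{5.1}
e^{-\tau}+e^{2N\tau}\varepsilon^{\,\tau^{-C}} .
\end{equation}
\end{lemma}

\textbf{Proof}. Fix $\nu$ and omit it. The function $\Psi(\zeta)=\sum_j(-\zeta)^jF_j(e^{-\zeta})$ is holomorphic and bounded by $C$ in $\Sigma$. By (\ref{4.4}), $\Psi(-\log s)=\langle\cE v,\phi_\nu\rangle$ for $s\in I$. By Lemma \ref{le:cauchy}, the $L_2$ norm of $\Psi$ on the interval $-\log I$ is at most $C\varepsilon^\vartheta$.

Interpolation and the two-constants theorem give a H\"older bound for $\Psi$ in a fixed disc in $\Sigma$. We propagate it by the three-circles theorem along $O(\log\tau)$ discs whose radii grow geometrically. This gives
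\[
|\Psi|\leq C\varepsilon^{\,\tau^{-C}}\quad\text{on the segment}\quad S=\{\operatorname{Re}\zeta=\tau,\ |\operatorname{Im}\zeta|\leq\tau/2\}.
\]

The coefficient of $s^n$ in $F_j$ is bounded by $C^{n+1}$, and it vanishes for $j>n/4$. Let $F_j^\circ$ be the Taylor polynomial of $F_j$ of degree $2N$, and let
\[
\Psi^\circ(\zeta)=\sum_{j\leq N}(-\zeta)^jF_j^\circ(e^{-\zeta}).
\]
Then $|\Psi-\Psi^\circ|\leq(C\tau e^{-\tau})^{2N+1}$ on $S$.

Let $|s|=e^{-\tau}$. The segment $S$ contains $N+1$ points $\zeta$, spaced by $2\pi i$, at which $e^{-\zeta}=s$. At these points $\Psi^\circ$ coincides with the polynomial $\sum_jF_j^\circ(s)(-\zeta)^j$. Lagrange interpolation yields $|F_j^\circ(s)|\leq(C\tau)^N\max_S|\Psi^\circ|$. By Cauchy's estimates, the coefficients in question are bounded by
\[
e^{N\tau}(C\tau)^N\Big(C\varepsilon^{\,\tau^{-C}}+(C\tau e^{-\tau})^{2N+1}\Big).
\]
This is at most (\ref{5.1}) if $C_0$ is large. $\hfill\square$

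\subsection{Harmonic polynomials of every degree}

We now work with formal power series in $s$. Vectors and matrices are indexed by $\nu$. The $l$-th block consists of the $2(l+1)$ indices with $|\nu|=l$. The subscript $<l$ refers to the union of the blocks $0,\dots,l-1$, and a matrix with this single subscript is the corresponding square section. Put
\[
\sv M_{\nu\nu'}=\langle\cM\phi_{\nu'},\phi_\nu\rangle,\qquad
\sv E_{\nu\nu'}=\langle\cE\phi_{\nu'},\phi_\nu\rangle,\qquad
\sv D=\operatorname{diag}(s^{|\nu|}),\qquad \sv A=\sv{D\,t\,D\,M}.
\]
The matrix $\sv A$ acts on vectors which have finitely many nonzero entries modulo each power of $s$. All sums below are finite modulo each power of $s$.

Let $\sv u$ be the coefficient vector of $U_0$ in (\ref{4.1}). It is supported in block $0$, where $\sv u(0)=(1,0)$. By (\ref{3.6}),
\begin{equation}\label{5.2}
\text{the Taylor series of }F_{j\nu}\text{ is }\ s^{4j}(\sv E\sv A^j\sv u)_\nu .
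\end{equation}
We identify a finite vector $\sv h$ with the harmonic polynomial $\sum\sv h_\nu\phi_\nu(\cdot;0)$. Then $\sv M(0)$ is the matrix of the form in Definition \ref{def}.

\begin{lemma}\label{le:krylov}
Let $m$ be regular and $0\leq n\leq N$, where $N\geq1$. There exist a harmonic polynomial $\sv h^{(n)}$ of degree exactly $n$, integers $j_0,k\leq CN^3$, and polynomials $\pi_j(s)$ of degree at most $k$ such that
\begin{equation}\label{5.3}
\sum_{j\leq j_0}\pi_j(s)\,\sv A^j\sv u=s^k\,\sv h^{(n)}+O(s^{k+1}).
\end{equation}
If $m$ is one-signed and $\|m\|_{L_1}\geq1/R$, then $\pi_j$ and $\sv h^{(n)}$ are moderate. So is the reciprocal of the norm of the top homogeneous part of $\sv h^{(n)}$.
\end{lemma}

\textbf{Proof}. Fix an even $l\leq N$. We construct $\sv h^{(l)}$ and $\sv h^{(l+1)}$ together.

\emph{Step 1. Block diagonalization.} Up to a constant factor and the signs of its columns, $Y$ is the Gram matrix of the monomials in $L_2(\varpi)$. Hence all sections $Y_{<i}$ are invertible, and by (\ref{3.7})
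\begin{equation}\label{5.4}
\sv t_{<i}(0)^{-1}=\begin{pmatrix}0&Y_{<i}^{-1}\\Y_{<i}^{-1}&-Y_{<i}^{-1}Z_{<i}Y_{<i}^{-1}\end{pmatrix}.
\end{equation}
Therefore $\sv t=\sv L\Lambda\sv L^\top$ over $\mathbb{C}[[s]]$, where $\sv L$ is block lower unitriangular and $\Lambda$ is block diagonal. Explicitly,
\begin{equation}\label{5.5}
\Lambda_i=\sv t_{ii}-\sv t_{i,<i}\,\sv t_{<i}^{-1}\,\sv t_{<i,i},\qquad(\sv L^{-1})_{i,<i}=-\sv t_{i,<i}\,\sv t_{<i}^{-1}.
\end{equation}
Put $\sv g=\sv L^{-1}\sv u$. Splitting block $l$ according to $a=0,1$, we obtain from (\ref{5.4}) and (\ref{5.5})
\begin{equation}\label{5.6}
\Lambda_l(0)=\begin{pmatrix}*&\widehat Y_l\\\widehat Y_l&0\end{pmatrix},\qquad
\sv g_l(0)=\begin{pmatrix}g\\0\end{pmatrix},\qquad g=\big(P_\alpha(0)\big)_{|\alpha|=l}.
\end{equation}
Here $\widehat Y_l=Y_{ll}-Y_{l,<l}Y_{<l}^{-1}Y_{<l,l}$ is invertible. The polynomial $P_\alpha$ is $\xi^\alpha$ minus its orthogonal projection, in $L_2(\varpi)$, onto the polynomials of degree less than $l$.

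We claim that $g\neq0$. Apply to the $P_\alpha$ the linear combination which produces $|\xi|^l$ from the $\xi^\alpha$. By rotation invariance, the result is $P(|\xi|^2)$, where $P$ is the monic orthogonal polynomial of degree $l/2$ for the weight $\varrho$. The zeros of $P$ lie between $1$ and $b$. Hence
\begin{equation}\label{5.7}
2^{l/2}\max_\alpha|P_\alpha(0)|\geq|P(0)|\geq\min(1,b)^{l/2}.
\end{equation}

The matrix $\widetilde{\sv L}=\sv{DLD}^{-1}$ has the blocks $s^{i-i'}\sv L_{ii'}$, $i\geq i'$. So it is the identity modulo $s$. Since $\sv{Du}=\sv u$, we have
\[
\sv A':=\widetilde{\sv L}^{-1}\sv A\widetilde{\sv L}=\sv D^2\Lambda\sv N,\qquad
\sv u':=\widetilde{\sv L}^{-1}\sv u=\sv{Dg},\qquad
\text{where }\ \sv N=\widetilde{\sv L}^\top\sv M\widetilde{\sv L}.
\]
Note that $\sv N(0)=\sv M(0)$. It suffices to prove (\ref{5.3}) for $\sv A'$ and $\sv u'$.

\emph{Step 2. A rescaled resolvent.} Let $\sigma$ be a new variable and $\mathcal{R}=\mathbb{C}[\sigma][[s]]$. We look for $d\in\mathcal{R}$ and a vector $\sv w$ over $\mathcal{R}$ such that
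\begin{equation}\label{5.8}
s^{2l}\sv w-\sigma\sv A'\sv w=s^l\,d\,\sv u' .
\end{equation}
After division of the $i$-th block by $s^{2\min(i,l)}$, this becomes
\begin{align}
s^{2(l-i)}\sv w_i-\sigma\Lambda_i(\sv{Nw})_i&=s^{l-i}d\,\sv g_i,&&i\leq l,\label{5.9}\\
\sv w_i-\sigma s^{2(i-l)}\Lambda_i(\sv{Nw})_i&=s^{i-l}d\,\sv g_i,&&i>l.\label{5.10}
\end{align}
Equations (\ref{5.10}) are solved by iteration in powers of $s$. They express $\sv w_i$, $i>l$, linearly over $\mathcal{R}$ through $\sv w_{\leq l}$ and $d$, and $\sv w_i=O(s^{i-l})$. Substitution into (\ref{5.9}) leaves a finite square system $Q\sv w_{\leq l}=d\,\sv r$ over $\mathcal{R}$. We solve it by setting
\[
d=\det Q,\qquad\sv w_{\leq l}=(\operatorname{adj}Q)\,\sv r .
\]
Expand $\sv w=\sum\sigma^j\sv w^{[j]}$ and $d=\sum\sigma^jd^{[j]}$. By (\ref{5.8}) and induction on $j$,
\begin{equation}\label{5.11}
s^{2l(j+1)}\,\sv w^{[j]}=\sum_{i\leq j}s^{2li+l}\,d^{[i]}\,(\sv A')^{j-i}\sv u' .
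\end{equation}
Thus every vector $\sv w^{[j]}(0)$ has a representation (\ref{5.3}) with $k=2l(j+1)$.

\emph{Step 3. The leading terms.} In this step $s=0$. Then $\sv w$ is supported in the blocks $i\leq l$. Since $m$ is regular, $\sv M_{<l}$ is invertible. Let
\[
\sv m=\sv M_{ll}-\sv M_{l,<l}\sv M_{<l}^{-1}\sv M_{<l,l}.
\]
Let $\sv m_{00}$ be the corner of $\sv m$ with $a=a'=0$. It is invertible, because the form is non-degenerate on $\mathcal{H}_l$. Equations (\ref{5.9}) give $(\sv{Mw})_i=0$ for $i<l$. Consequently,
\[
(1-\sigma\Lambda_l\sv m)\,\sv w_l=d\,\sv g_l .
\]
Let $p=l(l+1)$ be the number of indices with $|\nu|<l$. Block elimination in $Q$ gives
\[
d=d_*\,\sigma^p\det(1-\sigma\Lambda_l\sv m),\qquad d_*=\det\Lambda_{<l}\,\det\sv M_{<l}\neq0 .
\]
Comparing powers of $\sigma$, we find
\[
\sv w_l^{[p]}=d_*\,\sv g_l,\qquad
\sv w_l^{[p+1]}=d^{[p+1]}\sv g_l+d_*\,\Lambda_l\sv m\,\sv g_l .
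\]
By (\ref{5.6}), the first vector is $(d_*g,0)$. So $\sv h^{(l)}:=\sv w^{[p]}(0)$ has degree exactly $l$. The part of the second vector with $a=1$ is $d_*\widehat Y_l\,\sv m_{00}\,g\neq0$. So $\sv h^{(l+1)}:=\sv w^{[p+1]}(0)$ has degree exactly $l+1$.

\emph{Step 4. Bounds.} The formulas above are needed only modulo $s^{k+1}$, where $k\leq CN^3$. Hence they involve only blocks with $i\leq CN^3$. In this range the Taylor coefficients of $\sv t$, $\sv M$ and $\sv u$ are moderate, by Cauchy's estimates.

Let $m$ be one-signed and $\|m\|_{L_1}\geq1/R$. Then $|m|\geq1/C$ on a set of measure at least $1/C$. The density of $\varpi$ has the same property. We use the Remez inequality \cite{BG}: if $B$ is a ball, $S\subset B$ is measurable and $h$ is a polynomial, then
\[
\sup_B|h|\leq(C|B|/|S|)^{\deg h}\sup_S|h| .
\]
It shows that the Gram matrices $Y_{<i}$, as well as the sections of $\sv M(0)$ on $\mathcal{W}_{l-1}$ and $\mathcal{H}_l$, have moderate inverses. By (\ref{5.4}) and a Neumann series with at most $k$ terms, $\sv t_{<i}^{-1}$ is moderate modulo $s^{k+1}$.

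The quantities $\Lambda$, $\sv L$, $\sv g$, $\sv N$, $Q$, $\sv r$, $d$, $\sv w$ are obtained from these by a fixed number of operations of three kinds: products, determinants, and Neumann series with at most $CN^3$ terms. Hence they are moderate. The matrices $\widehat Y_l^{-1}$ and $\sv m_{00}^{-1}$ are corners of moderate inverses. The number $1/d_*$ is moderate, since $\det\Lambda_{<l}=\det\sv t_{<l}$. Together with (\ref{5.7}), this bounds the top homogeneous parts from below. $\hfill\square$

\subsection{Completeness of products}

\begin{lemma}\label{le:compl}
Let $h^{(n)}$, $0\leq n\leq N$, be harmonic polynomials of degree exactly $n$. Let $e\in L_2(\Omega)$ and
\[
|\langle e,h^{(n)}\phi_\nu(\cdot;0)\rangle|\leq\lambda\qquad\text{for }n,|\nu|\leq N .
\]
Then all moments of $e$ of order at most $N$ are bounded by $B\lambda$, where $B$ depends only on the polynomials $h^{(n)}$. If these polynomials and the reciprocals of the norms of their top homogeneous parts are moderate, then $B$ is moderate.
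\end{lemma}

\textbf{Proof}. For $\xi\in\mathbb{C}^3$ let $E_k(\xi)=\langle e,(\xi\cdot x)^k\rangle/k!$. Write
\[
E_k=\sum_{0\leq n\leq k/2}(\xi\cdot\xi)^nH_{k,n},
\]
where $H_{k,n}$ is harmonic and homogeneous of degree $k-2n$. We estimate $H_{k,n}$ by induction on $k\leq N$ and, for fixed $k$, on $n$.

Let $h_i$ be the homogeneous part of $h^{(n)}$ of degree $i$. Then
\begin{equation}\label{5.12}
\sum_{i\leq n}h_i(\partial)E_{k-n+i}(\xi)=\frac{\langle e,h^{(n)}(\xi\cdot x)^{k-n}\rangle}{(k-n)!}.
\end{equation}
Restrict this identity to the curve $\xi(t)=(1-t^2,\,i(1+t^2),\,2t)$, on which $\xi\cdot\xi=0$. There $(\xi\cdot x)^{k-n}$ is harmonic in $x$. So, for $|t|=1$, the right hand side of (\ref{5.12}) is at most a moderate multiple of $\lambda$.

On the cone $\xi\cdot\xi=0$, the polynomial $h_n(\partial)[(\xi\cdot\xi)^{n'}H]$ vanishes if $n'>n$. It equals $2^nn!\,h_n(\xi)H(\xi)$ if $n'=n$. All other terms on the left hand side of (\ref{5.12}) contain only those $H_{k',n'}$ which are already estimated. We thus obtain a bound for the product $h_n(\xi(t))\,H_{k,n}(\xi(t))$ of two polynomials in $t$.

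A homogeneous polynomial $H$ which vanishes on the curve vanishes on the cone, and so it is divisible by $\xi\cdot\xi$. If it is also harmonic, then it is zero. Hence the map $H\mapsto(\Delta H,H(\xi(\cdot)))$ is injective on homogeneous polynomials of each degree. The entries of its matrix are moderate Gaussian integers. By Cramer's rule, it has a moderate left inverse.

In particular, $h_n(\xi(\cdot))\neq0$. Gelfond's inequality $\|P_1\|\|P_2\|\leq C^{\deg P_1P_2}\|P_1P_2\|$ for polynomials of one variable now bounds $H_{k,n}(\xi(\cdot))$, and therefore $H_{k,n}$. There are at most $(N+1)^2$ steps. Each of them multiplies the previous bound by a finite factor, which is moderate under the last assumption of the lemma. $\hfill\square$

\subsection{Proofs of the theorems}

\textbf{Proof of Theorem \ref{th:lin}}. Apply $\sv E$ to (\ref{5.3}). We see that
\begin{equation}\label{5.13}
\langle e,h^{(n)}\phi_\nu(\cdot;0)\rangle\ \text{ is the coefficient of }s^k\text{ in }\ \sum_{j\leq j_0}\pi_j(s)\,(\sv E\sv A^j\sv u)_\nu .
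\end{equation}

Let $\varepsilon=0$. Sending $\tau\to\infty$ in Lemma \ref{le:sep}, we obtain $F_{j\nu}\equiv0$. By (\ref{5.2}), all numbers (\ref{5.13}) vanish. By Lemma \ref{le:compl}, all moments of $e$ vanish. Hence $e=0$.

In part 2 we may assume that $\varepsilon>0$ is small. Define $\tau$ by $\tau^{C+3}=|\log\varepsilon|$, with the constant $C$ of (\ref{5.1}). Then the Taylor coefficients of $F_{j\nu}$ of order at most $\tau/C_0$ are bounded by $2e^{-\tau}$. Suppose that $CN^3\leq\tau/C_0$. By (\ref{5.2}), (\ref{5.13}) and Lemmas \ref{le:krylov} and \ref{le:compl}, the moments of $e$ of order at most $N$ are bounded by $\exp(CN^C-\tau)$.

By Jackson's theorem, a function with norm $1$ in $H_0^1(\Omega)$ lies within the distance $C/N$, in $L_2(\Omega)$, of a polynomial of degree at most $N$. This polynomial is bounded in $L_2(\Omega)$, and so it is moderate. Therefore
\[
\|e\|_{H^{-1}(\Omega)}\leq C/N+\exp(CN^C-\tau).
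\]
It remains to take for $N$ the integer part of a sufficiently small power of $\tau$. $\hfill\square$

\medskip
\textbf{Proof of Theorem \ref{th:uniq}}. The functions $w$ and $\tilde w$ are real analytic near the plane $\{z=z_1\}$ and agree on $\Gamma$. Hence they agree on the whole plane. The scattered fields $w-w_0$ and $\tilde w-\tilde w_0$ belong to $H^2(\mathbb{R}^3)$, while $w_0-\tilde w_0$ is constant on this plane. So this constant is zero. By (\ref{4.1}),
\[
w_0(z_1)=\frac{e^{sz_0}}{2s}\Big(e^{-sz_1}+\frac{s-q}{s+q}\,e^{sz_1}\Big).
\]
It follows that $q(s)=\tilde q(s)$ for all $s>0$. The function $1/q$ is the Weyl function, at the point $-s^2$, of the string with the density $c_0$ on $(0,\infty)$. By Krein's theorem \cite{DM}, the Weyl function determines the mass distribution of a string. Thus $c_0=\tilde c_0$.

Now $w-\tilde w\in H^2(\mathbb{R}^3)$ solves $\Delta V=s^2V$ for $z<z_1$ and vanishes at $z=z_1$. Hence it vanishes in this half-space, and $\Phi=\tilde\Phi$. By Lemma \ref{le:cauchy}, $TJ=T\tilde J$, that is, $v=\tilde v$ on $I$. By (\ref{4.3}), $\cA(\cM-\widetilde\cM)=0$. Theorem \ref{th:lin} gives $m=\tilde m$. $\hfill\square$

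\medskip
\textbf{Proof of Theorem \ref{th:stab}}. For $s\in I$ we have $\|\Phi-\tilde\Phi\|_{\mathbb{Y}}\leq C\delta$ and $\|J\|_{L_2},\|\tilde J\|_{L_2}\leq C$. By Lemma \ref{le:cauchy}, $\|v-\tilde v\|_{C(\overline\Omega)}\leq C\delta^\vartheta$. Hence the norm of
\[
\cA(\cM-\widetilde\cM)=\Phi-\tilde\Phi+\cC G\widetilde\cM(\tilde v-v)
\]
is at most $C\delta^\vartheta$. Apply part 2 of Theorem \ref{th:lin} to $(\cM-\widetilde\cM)/C$. $\hfill\square$

\section{Globally convex cost functional and the gradient descent method}\label{sec:6}

Let the ground $c_0$ be known. Suppose that instead of $\Phi$ we are given $\Phi^\delta\in C(I;\mathbb{Y})$ with
\[
\max_{s\in I}\|\Phi^\delta-\Phi\|_{\mathbb{Y}}\leq\delta,\qquad 0<\delta<1/2 .
\]
The method consists of two linear steps.

\emph{Step 1.} For $s\in I$ let $J^\delta(s)$ be the minimizer of
\[
\|\cC GJ'-\Phi^\delta\|_{\mathbb{Y}}^2+\delta^2\|J'\|_{L_2}^2,\qquad J'\in L_2(\Omega).
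\]
Put $v^\delta=U_0+s^2(\log s)TJ^\delta$ and $\cA^\delta\cN=\cC G\cN v^\delta$.

\emph{Step 2.} With $\beta=\exp(-\sqrt{|\log\delta|})$, minimize the functional
\begin{equation}\label{6.1}
\mathcal{J}(\cN)=\frac12\|\cA^\delta\cN-\Phi^\delta\|_{L_2(I;\mathbb{Y})}^2+\frac\beta2\|\cN\|_{\bX}^2,\qquad\cN\in\bX .
\end{equation}
This functional is quadratic and strictly convex on the whole space $\bX$. Let $\cN^\delta$ be its unique minimizer, and let $m^\delta=\cN^\delta(0)$. For a step size $0<\rho\leq(\|\cA^\delta\|^2+\beta)^{-1}$ and an arbitrary $\cN_0\in\bX$, consider the sequence
\begin{equation}\label{6.2}
\cN_{n+1}=\cN_n-\rho\,\mathcal{J}'(\cN_n).
\end{equation}

\begin{theorem}[Global convergence]\label{th:conv}
Let the true contrast $m$ be regular. Then the sequence (\ref{6.2}) converges to $\cN^\delta$, and
\[
\|m^\delta-m\|_{L_2(\Omega)}\to0\quad\text{as }\delta\to0 .
\]
If $m$ is one-signed and $\|m\|_{L_1}\geq1/R$, then
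\begin{equation}\label{6.3}
\|\cN_n(0)-m\|_{H^{-1}(\Omega)}\leq(1-\rho\beta)^n\|\cN_0-\cN^\delta\|_{\bX}+C|\log\delta|^{-\gamma}.
\end{equation}
\end{theorem}

\textbf{Proof}. The spectrum of the Hessian of $\mathcal{J}$ lies in $[\beta,\|\cA^\delta\|^2+\beta]$. Hence
\[
\|\cN_n-\cN^\delta\|_{\bX}\leq(1-\rho\beta)^n\|\cN_0-\cN^\delta\|_{\bX}.
\]

Comparison with $J'=J$ in Step 1 gives $\|J^\delta\|_{L_2}\leq C$ and $\|\cC G(J^\delta-J)\|_{\mathbb{Y}}\leq C\delta$. By Lemma \ref{le:cauchy}, $\|v^\delta-v\|_{C(\overline\Omega)}\leq C\delta^\vartheta$. Therefore $\|\cA^\delta-\cA\|\leq C\delta^\vartheta$.

By (\ref{4.3}), the equation $\cA\cN=\Phi$ is solvable. Let $\cN^\dagger$ be its solution of minimal norm. Then $\|\cN^\dagger\|_{\bX}\leq\|\cM\|_{\bX}\leq C$. By part 1 of Theorem \ref{th:lin}, $\cN^\dagger(0)=m$. Since $\mathcal{J}(\cN^\delta)\leq\mathcal{J}(\cN^\dagger)$,
\[
\|\cA^\delta\cN^\delta-\Phi^\delta\|^2+\beta\|\cN^\delta\|_{\bX}^2\leq C\delta^{2\vartheta}+\beta\|\cN^\dagger\|_{\bX}^2 .
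\]
We have $\delta^{2\vartheta}/\beta\to0$ as $\delta\to0$. It follows that
\begin{equation}\label{6.4}
\|\cN^\delta\|_{\bX}\leq C,\qquad
\limsup_{\delta\to0}\|\cN^\delta\|_{\bX}\leq\|\cN^\dagger\|_{\bX},\qquad
\|\cA(\cN^\delta-\cM)\|\leq C\sqrt\beta .
\end{equation}
Thus every weak limit point of $\cN^\delta$ solves $\cA\cN=\Phi$ and has norm at most $\|\cN^\dagger\|_{\bX}$. So it equals $\cN^\dagger$. By (\ref{6.4}) the convergence is strong, and hence $m^\delta\to m$ in $L_2(\Omega)$.

Finally, (\ref{6.4}) and part 2 of Theorem \ref{th:lin} give
\[
\|m^\delta-m\|_{H^{-1}(\Omega)}\leq C|\log\beta|^{-\gamma}=C|\log\delta|^{-\gamma/2}.
\]
The triangle inequality completes the proof of (\ref{6.3}). $\hfill\square$

\begin{remark}\rm
The limit in Theorem \ref{th:conv} is the coefficient of the original equation (\ref{2.3}). No series is truncated, no tail function is approximated, and no first guess is needed. The price is the larger space of unknowns: the operators $K_n$ absorb the multiple scattering, and they need not be determined uniquely.
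\end{remark}

\begin{thebibliography}{99}

\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset and S. Vessella, The stability for the Cauchy problem for elliptic equations, \emph{Inverse Problems} 25 (2009), 123004.

\bibitem{BG} Yu. A. Brudnyi and M. I. Ganzburg, On an extremal problem for polynomials in $n$ variables, \emph{Math. USSR Izv.} 7 (1973), 345--356.

\bibitem{BuK} A. L. Bukhgeim and M. V. Klibanov, Uniqueness in the large of a class of multidimensional inverse problems, \emph{Soviet Math. Dokl.} 24 (1981), 244--247.

\bibitem{DM} H. Dym and H. P. McKean, \emph{Gaussian Processes, Function Theory, and the Inverse Spectral Problem}, Academic Press, New York, 1976.

\bibitem{HZZZ} G. Hu, Y. Zhang, T. Zheng and J. Zou, A Paley--Wiener-type theorem with applications to inverse medium scattering for the Schr\"odinger equation, arXiv:2610.39142.

\bibitem{IK} M. Ikehata and M. Kawashita, On finding a buried obstacle in a layered medium via the time domain enclosure method, arXiv:1706.07543.

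\bibitem{KLN} M. V. Klibanov, J. Li and T. Niu, Two 3-dimensional coefficient inverse problems for wave-like equations with a single location of the point source, arXiv:2611.33688.

\bibitem{KT} M. V. Klibanov and N. T. Th\`anh, Recovering of dielectric constants of explosives via a globally strictly convex cost functional, arXiv:1408.0583.

\bibitem{Kok} M. Yu. Kokurin, Completeness of asymmetric products of harmonic functions and uniqueness of the solution to the Lavrent'ev equation in inverse wave sounding problems, \emph{Izv. Math.} 86 (2022), 1123--1142.

\bibitem{Lav} M. M. Lavrent'ev, On an inverse problem for the wave equation, \emph{Soviet Math. Dokl.} 5 (1964), 970--972.

\bibitem{MPS} S. Ma, L. Potenciano-Machado and M. Salo, Fixed angle inverse scattering for sound speeds close to constant, arXiv:2109.07761.

\bibitem{ORS} L. Oksanen, Rakesh and M. Salo, Rigidity in fixed angle inverse scattering for Riemannian metrics, arXiv:2410.06864.

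\bibitem{RS} Rakesh and M. Salo, The fixed angle scattering problem and wave equation inverse problems with two measurements, arXiv:1901.05402.

\bibitem{YLZ} J. Yang, J. Li and B. Zhang, Simultaneous recovery of a locally rough interface and the embedded obstacle with its surrounding medium, arXiv:2102.01855.

\end{thebibliography}

\end{document}
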